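\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^n}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the $W^{\sigma,\epsilon}$-estimate]{A short proof of the $W^{\sigma,\epsilon}$-estimate for nonlocal elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Hui Yu's $W^{\sigma,\epsilon}$-estimate. Convolution with one explicit kernel turns the nonlocal extremal inequalities into second order ones, and sliding paraboloids does the rest. No ABP estimate, Green's function, barrier or covering lemma is used. The resulting bound involves only the $L^n$-norm of the right-hand side, is uniform as $\sigma\to2$, and holds for viscosity solutions.
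\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For uniformly elliptic equations with measurable coefficients, a small power of the Hessian of a solution is integrable. In terms of the Pucci operators $M_2^{\pm}$ (see \cite{CC}), this theorem of Lin \cite{L} reads as follows.

\begin{thm}[Lin]\label{lin}
If $v\in C^2(B_1)$ and $M_2^-v\le f\le M_2^+v$ in $B_1$, then
$$\|D^2v\|_{L^\epsilon(B_{1/2})}\le C\big(\|v\|_{L^\infty(B_1)}+\|f\|_{L^n(B_1)}\big),$$
where $\epsilon>0$ and $C$ depend only on the dimension and the ellipticity constants.
\end{thm}

Yu \cite{Y} obtained the analogue of order $\sigma\in(0,2)$ for the operators of Guillen and Schwab \cite{GS}, whose kernels are built from quadratic forms. His proof reconstructs Lin's argument in the nonlocal setting. It starts from the ABP-type estimate of \cite{GS}, which itself rests on a fractional obstacle problem. This is combined with a barrier from \cite{CS}, auxiliary Dirichlet problems with measurable coefficients, and a Calder\'on--Zygmund induction modelled on \cite{E}, to bound Green's functions from below.

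We show that all of these steps can be dropped. The result is also somewhat stronger.

\begin{thm}\label{main}
Let $n\ge1$, $0<\sigma<2$ and $f\in L^n(B_1)$. Let $u\in L^\infty(\R)\cap C(B_1)$ satisfy
\begin{equation}\label{ineq}
M^-_\sigma u\le|f|\quad\text{and}\quad M^+_\sigma u\ge-|f|\qquad\text{in }B_1.
\end{equation}
Then $D^\sigma u$ exists almost everywhere in $B_{1/2}$, and
\begin{equation}\label{est}
\|D^\sigma u\|_{L^\epsilon(B_{1/2})}\le C\big(\sigma^{-1}\|u\|_{L^\infty(\R)}+\|f\|_{L^n(B_1)}\big),
\end{equation}
where $\epsilon>0$ and $C$ depend only on $n$, $\lambda$ and $\Lambda$.
\end{thm}

The operators are defined in Section 2. The inequalities may hold either in the viscosity sense, with $f$ continuous as usual, or in the strong sense, with $f$ only measurable. The estimate of \cite{Y} is offered there as an a priori bound, to be extended to viscosity solutions by approximation. Both readings are covered here, and the approximation is carried out. The factor $\sigma^{-1}$ cannot be removed (Remark \ref{sharp}).

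Yu's main theorem and its two corollaries are special cases.

\begin{cor}[Yu]\label{yu}
Let $0<\sigma_0\le\sigma<2$, and let $u\in L^\infty(\R)\cap C(B_1)$ satisfy $M_\sigma^-u\le f\le M_\sigma^+u$ in $B_1$. Then, with $\epsilon$ as above and $C=C(n,\lambda,\Lambda,\sigma_0)$,
$$\|D^\sigma u\|_{L^\epsilon(B_{1/2})}\le C\Big(\|u\|_{L^\infty(\R)}+\|f\|_{L^\infty(B_1)}^{\frac{2-\sigma}2}\|f\|_{L^n(B_1)}^{\frac\sigma2}\Big).$$
The same holds if only $M_\sigma^-u\le f^+$ and $M_\sigma^+u\ge-f^-$. If $M_\sigma^-u\le K$ and $M_\sigma^+u\ge-K$ for a constant $K\ge0$, the bound is $C(\|u\|_{L^\infty(\R)}+K)$.
\end{cor}

The proof has two steps. First, for an explicit integrable kernel $\Phi$, the potential $v=\Phi*u$ satisfies
$$\sigma D^\sigma u=\sigma D^2v+(\Delta v)I+O(\|u\|_{L^\infty}).$$
So a nonlocal operator with coefficient matrix $A$, acting on $u$, is a second order operator with the uniformly elliptic matrix $\sigma A+(\tr A)I$, acting on $v$. For smooth $u$, this reduces Theorem \ref{main} to Theorem \ref{lin}. Second, rather than quote Theorem \ref{lin}, we prove the form of it that we need, in less than a page.

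Both steps have clear precedents. Guillen and Schwab computed the Hessian of a Riesz potential \cite[Lemma 5.1]{GS} and applied the formula to their fractional envelope. The closest work is that of Kitano \cite{K}, who applied it to the solution itself, in order to transfer Caffarelli's $W^{2,p}$-estimate to concave equations whose coefficients have small oscillation. Our $\Phi$ is a truncated Riesz kernel, and the truncation lets us treat all $n$ and $\sigma$ together, without cutting off $u$. The second step is Mooney's argument \cite[Sections 3 and 5]{M}, which avoids coverings. We phrase it with Moreau's proximal map, and absorb the right-hand side and the boundary layer into a single error term. What is new, as far as we know, is that these two ideas suffice for Yu's theorem, and give it in the form \eqref{est}.

Section 2 contains the definitions and three routine facts that are needed only when $u$ is not smooth. The identity is proved in Section 3, and the estimate in Section 4.

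\section{Preliminaries}

Fix $0<\lambda\le\Lambda$. Constants called \emph{universal}, and those denoted by $C$, depend only on $n$, $\lambda$ and $\Lambda$. We write $\|u\|_\infty$ for $\|u\|_{L^\infty(\R)}$, and $|X|$ for the operator norm of a matrix. A \emph{paraboloid of opening $-t$} is an affine function minus $\frac t2|z|^2$. A function is \emph{twice differentiable} at a point if it has a second order Taylor expansion there.

We quote two textbook results \cite{EG}. By the area formula, $|T(S)|\le\int_S|\det DT|$ for every $C^1$ map $T:\R\to\R$ and Borel set $S$. By Alexandrov's theorem, a convex function on a ball is twice differentiable almost everywhere.

\begin{defi}\label{hess}
Put $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$ and
$$k(y)=(2-\sigma)\frac{y\otimes y}{|y|^{n+\sigma+2}},\qquad Nu(x)=\int\frac{|\delta u(x,y)|}{|y|^{n+\sigma}}\,dy.$$
At points where $Nu(x)<\infty$, set $D^\sigma u(x)=\int\delta u(x,y)k(y)\,dy$ and
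$$M^-_\sigma u(x)=\inf_{\lambda I\le A\le\Lambda I}\tr\big(AD^\sigma u(x)\big),\qquad M^+_\sigma u(x)=-M^-_\sigma(-u)(x).$$
\end{defi}

These are the operators of \cite{Y}.

\begin{defi}
Let $u\in L^\infty(\R)\cap C(B_1)$. The inequality $M^-_\sigma u\le g$ holds in $B_1$ in the \emph{strong sense} if $Nu\in L^n_{\rm loc}(B_1)$ and it holds almost everywhere. It holds in the \emph{viscosity sense} \cite{CS} if $g\in C(B_1)$ and the following is true: whenever a $C^2$ function $\varphi$ touches $u$ from below at $x$ in a ball $B_s(x)\Subset B_1$, the function $\tilde\varphi$ equal to $\varphi$ in this ball and to $u$ elsewhere satisfies $M^-_\sigma\tilde\varphi(x)\le g(x)$. In either sense, $M^+_\sigma u\ge-g$ means $M^-_\sigma(-u)\le g$.
\end{defi}

A reader interested only in smooth $u$ can now pass to Section 3.

For a viscosity solution we do not know that $Nu$ is finite. We therefore fix an even function $0\le\rho\in C_c^\infty(B_1)$ with integral one, put $\rho_r=r^{-n}\rho(\cdot/r)$, and define
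\begin{equation}\label{ext}
D^\sigma u(x)=\lim_{r\to0}D^\sigma(u*\rho_r)(x)
\end{equation}
wherever the limit exists. This extends Definition \ref{hess}:

\begin{prop}\label{consistent}
If $u$ is bounded and $Nu(x)<\infty$, then the limit \eqref{ext} exists and equals $\int\delta u(x,y)k(y)\,dy$.
\end{prop}

\begin{proof}
The function $z\mapsto\delta\rho_r(z,y)$ is even and has integral zero, so
$$\delta(u*\rho_r)(x,y)=\int u(x+z)\,\delta\rho_r(z,y)\,dz=\frac12\int\delta u(x,z)\,\delta\rho_r(z,y)\,dz.$$
By Fubini, $D^\sigma(u*\rho_r)(x)=\int\delta u(x,z)k_r(z)\,dz$ with $k_r=\frac12D^\sigma\rho_r$. We have $k_r=k*\rho_r$ for $|z|>2r$, and $|k_r|\le r^{-n-\sigma}\|D^\sigma\rho\|_\infty$ everywhere. Hence $k_r\to k$ away from the origin, and $|z|^{n+\sigma}|k_r(z)|$ is bounded uniformly in $r$. Dominated convergence applies.
\end{proof}

Next is the standard regularization by inf-convolution and mollification; compare \cite[Section 2]{K}.

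\begin{prop}\label{approx}
Let $u\in L^\infty(\R)\cap C(B_1)$ satisfy $M^-_\sigma u\le g$ in $B_1$ in either sense, with $g\ge0$. Then there are $u_j\in C^\infty(\R)$ converging to $u$ locally uniformly in $B_1$, such that $\|u_j\|_\infty\le\|u\|_\infty$ and
$$\limsup_{j\to\infty}\|(M^-_\sigma u_j)^+\|_{L^n(B_{1/2})}\le\|g\|_{L^n(B_{1/2})}.$$
\end{prop}

\begin{proof}
In the strong case take $u_j=u*\rho_{1/j}$. By Fubini, $D^\sigma u_j=(D^\sigma u)*\rho_{1/j}$ in $B_{1/2}$ for large $j$, and this converges to $D^\sigma u$ in $L^n(B_{1/2})$.

In the viscosity case we may assume that $|u|\le\|u\|_\infty$ everywhere. Let
$$u^h(x)=\inf_{z\in\R}\big\{u(z)+|x-z|^2/h\big\}.$$
Then $|u^h|\le\|u\|_\infty$, the function $u^h-|x|^2/h$ is concave, and $u^h\to u$ locally uniformly in $B_1$ as $h\to0$. For $x\in B_{1/2}$ and small $h$, the infimum is attained at some $x^*$ with $|x-x^*|^2\le2h\|u\|_\infty$, and
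\begin{equation}\label{shift}
u^h(x+y)-u^h(x)\le u(x^*+y)-u(x^*)\quad\text{for all }y.
\end{equation}
At almost every $x$ the function $u^h$ is twice differentiable. At such a point $Nu^h(x)<\infty$, and a quadratic polynomial touches $u^h$ from below near $x$. By \eqref{shift}, a translate $\varphi$ of it touches $u$ from below at $x^*$ in $B_s(x^*)$ for all small $s$. Moreover $\delta\tilde\varphi(x^*,y)\ge\delta u^h(x,y)$ for $|y|\ge s$, and both sides are $O(|y|^2)$ for $|y|<s$. Letting $s\to0$ gives $M^-_\sigma u^h(x)\le g(x^*)$.

Since $\delta(u^h*\rho_r)(x,y)\le\min\{2|y|^2/h,4\|u\|_\infty\}$, the functions $M^-_\sigma(u^h*\rho_r)$ are bounded above uniformly in $r$. By Proposition \ref{consistent} they tend to $M^-_\sigma u^h$ almost everywhere as $r\to0$, so their positive parts converge in $L^n(B_{1/2})$. Finally, $g(x^*)\to g(x)$ uniformly as $h\to0$. Thus $u_j=u^{h_j}*\rho_{r_j}$ will do, if $h_j\to0$ and $r_j\to0$ fast enough.
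\end{proof}

The last fact is a well-known consequence of Alexandrov's theorem.

\begin{prop}\label{squeeze}
Let $v$ be continuous in a ball $B$, and let $G\subset B$ be measurable. Suppose that at each point of $G$, both $v$ and $-v$ are touched from below in $B$ by paraboloids of opening $-t$. Then at almost every point of $G$, $v$ is twice differentiable and $|D^2v|\le t$.
\end{prop}

\begin{proof}
Taking suprema of these paraboloids gives functions $\underline v\le v\le\overline v$, all equal on $G$, with $\underline v+\frac t2|x|^2$ and $-\overline v+\frac t2|x|^2$ convex. Almost every $x\in G$ is a density point of $G$ at which $\underline v$ and $\overline v$ are twice differentiable. As $\overline v-\underline v$ vanishes on $G$, their Taylor polynomials at $x$ coincide. So $v$ has the same expansion, and $-tI\le D^2v(x)\le tI$.
\end{proof}

\section{The potential identity}

In this section we express $D^\sigma u$ through the ordinary Hessian of a potential of $u$.

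\begin{thm}\label{identity}
There are an even function $\Phi$ supported in $\overline{B}_{1/4}$ and an even matrix-valued function $e$, with $\|\Phi\|_{L^1}+\|e\|_{L^1}\le C$, such that for every bounded $u\in C^2(\R)$ the potential $v=\Phi*u$ satisfies
\begin{equation}\label{id}
\sigma D^\sigma u=\sigma D^2v+(\Delta v)I+Eu,\qquad Eu(x):=\int\delta u(x,y)e(y)\,dy.
\end{equation}
In particular, $\|v\|_\infty+\|Eu\|_\infty\le C\|u\|_\infty$.
\end{thm}

\begin{proof}
Let $c=2(2-\sigma)/(n+\sigma)$. Put
$$\Phi(y)=c\int_{|y|}^{1/4}\big(s^{-n-\sigma}-4^{n+\sigma}\big)s\,ds\quad\text{for }0<|y|\le\tfrac14,$$
and $\Phi=0$ elsewhere. Then $\Phi\ge0$, and by Fubini $\int\Phi\le c|B_1|\int_0^1s^{1-\sigma}ds\le2|B_1|$. For $0<|y|<\frac14$,
$$\nabla\Phi=-c\big(|y|^{-n-\sigma}-4^{n+\sigma}\big)y,\qquad D^2\Phi=2k-c\big(|y|^{-n-\sigma}-4^{n+\sigma}\big)I.$$
Thus $\Delta\Phi=c\sigma|y|^{-n-\sigma}+cn4^{n+\sigma}$, and
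\begin{equation}\label{kernel}
\sigma D^2\Phi+(\Delta\Phi)I=2\sigma k+2(2-\sigma)4^{n+\sigma}I.
\end{equation}
Since $\Phi$ is even, two integrations by parts give
$$D^2v(x)=\frac12\int\Phi(y)\,D_y^2\delta u(x,y)\,dy=\frac12\int_{B_{1/4}}\delta u(x,y)\,D^2\Phi(y)\,dy.$$
Indeed, $\Phi$ and $\nabla\Phi$ vanish on $\partial B_{1/4}$. Also $\delta u=O(|y|^2)$ and $\nabla_y\delta u=O(|y|)$, so the boundary terms on a small sphere $\partial B_s$ are $O(s^n\Phi|_{\partial B_s}+s^{2-\sigma})$, which tends to zero with $s$.

Now \eqref{kernel} gives \eqref{id}, with $e=-(2-\sigma)4^{n+\sigma}I$ in $B_{1/4}$ and $e=\sigma k$ outside. Clearly $\|e\|_{L^1}\le C$.
\end{proof}

Consider the second order Pucci operator
$$\mathcal P(X)=\min\{\tr(aX):\ \lambda I\le a\le(n+2)\Lambda I\}.$$

\begin{cor}\label{transfer}
For $u$ and $v$ as in Theorem \ref{identity}, $\ \mathcal P(D^2v)\le\sigma M^-_\sigma u+C\|u\|_\infty$.
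\end{cor}

\begin{proof}
If $\lambda I\le A\le\Lambda I$, then $a=\sigma A+(\tr A)I$ is admissible for $\mathcal P$. By \eqref{id}, $\tr(aD^2v)=\sigma\tr(AD^\sigma u)-\tr(A\,Eu)$. Take the infimum over $A$.
\end{proof}

\section{$W^{\sigma,\epsilon}$-estimate}

For $v\in C^2(\R)$, let $G_t(v)$ be the set of points at which a paraboloid of opening $-t$ touches $v$ from below in $\R$. These sets are closed and increase with $t$. Following Mooney \cite{M}, we show that doubling $t$ captures a fixed fraction of the remaining points, up to a small error.

\begin{lem}\label{decay}
There is a universal $\epsilon>0$ with the following property. If $v\in C^2(\R)$, $|v|\le1$, and $g=(\mathcal P(D^2v))^+$ satisfies $\|g\|_{L^n(B_{1/2})}\le1$, then
$$|B_{1/2}\setminus G_t(v)|\le Ct^{-2\epsilon}\quad\text{for all }t\ge1.$$
\end{lem}

\begin{proof}
Write $G_t=G_t(v)$ and $F_t=B_{1/2}\setminus G_t$, and fix $t\ge1$. Let $\Gamma$ be the convex envelope of $v+\frac t2|z|^2$ in $\R$, and let $w=\Gamma-\frac t2|z|^2$. Then $-1\le w\le v\le1$.

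For $y\in\R$, let $\pi(y)$ be the minimum point of the strictly convex function $w+t|\cdot-y|^2$. In terms of the subdifferential of $\Gamma$,
\begin{equation}\label{prox}
\pi(y)=z\iff t(2y-z)\in\partial\Gamma(z).
\end{equation}
Since $\partial\Gamma(z)$ is never empty, $\pi$ is onto. Since $\partial\Gamma$ is monotone, $|\pi(y)-\pi(y')|\le2|y-y'|$. Let $Y$ be the open set of those $y$ for which $\pi(y)\in F_t$ and $|\pi(y)|<\frac12-3t^{-1/2}$. Then $\pi(Y)$ is all of $F_t$ except for a boundary layer, so
\begin{equation}\label{lower}
|F_t|\le2^n|Y|+Ct^{-1/2}.
\end{equation}

Given $y\in Y$, let $x$ be a minimum point of $v+t|\cdot-y|^2$. Then $x\in G_{2t}$, and
$$y=T(x):=x+\frac{\nabla v(x)}{2t}.$$
Comparing both minima with the values at $y$ shows that $x$ and $\pi(y)$ lie within $\sqrt{2/t}$ of $y$. Hence $x\in B_{1/2}$. If $x$ belonged to $G_t$, then $\partial\Gamma(x)$ would contain $\nabla v(x)+tx=t(2y-x)$. By \eqref{prox} we would have $\pi(y)=x\in G_t$, contrary to $y\in Y$. Therefore
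$$Y\subset T(F_t\setminus F_{2t}).$$

On $G_{2t}$ we have $DT=I+D^2v/(2t)\ge0$. If $a$ attains the minimum in $\mathcal P(D^2v)$ at such a point, then
$$\lambda\tr DT\le\tr(a\,DT)\le C+g/t,\qquad\text{so}\qquad 0\le\det DT\le C(1+g^n/t^n).$$
The area formula gives $|Y|\le C|F_t\setminus F_{2t}|+Ct^{-n}$. Together with \eqref{lower}, this yields
$$|F_t|\le C_0\big(|F_t|-|F_{2t}|\big)+C_0t^{-1/2}$$
for a universal $C_0\ge5$. In other words, $|F_{2t}|\le\theta|F_t|+t^{-1/2}$ with $\theta=1-1/C_0$. Since $\theta\ge\frac45>2^{-1/2}$, iteration gives $|F_{2^m}|\le C\theta^m$. Define $\epsilon$ by $2^{-2\epsilon}=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity we may assume that $\|u\|_\infty+\sigma\|f\|_{L^n(B_1)}$ equals a small universal constant. We must then show that $\sigma\|D^\sigma u\|_{L^\epsilon(B_{1/2})}\le C$. Let $v=\Phi*u$.

Suppose first that $u\in C^2(\R)$ and that \eqref{ineq} holds pointwise. By Corollary \ref{transfer}, applied to $u$ and $-u$, both $v$ and $-v$ satisfy the hypotheses of Lemma \ref{decay}. Since $|D^2v|\le t$ on $G_t(v)\cap G_t(-v)$,
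\begin{equation}\label{weak}
|\{|D^2v|>t\}\cap B_{1/2}|\le Ct^{-2\epsilon}\quad\text{for }t\ge1.
\end{equation}
By \eqref{id}, $\sigma|D^\sigma u|\le(n+2)|D^2v|+C$. Hence
$$\int_{B_{1/2}}|\sigma D^\sigma u|^\epsilon\le C+C\int_1^\infty t^{\epsilon-1}t^{-2\epsilon}\,dt\le C,$$
which is the a priori estimate.

For general $u$, it is enough to show that $v$ is twice differentiable almost everywhere in $B_{1/2}$, that \eqref{weak} holds, and that \eqref{id} holds almost everywhere in $B_{1/2}$.

Take $u_j$ from Proposition \ref{approx} with $g=|f|$, and let $v_j=\Phi*u_j$. Then $v_j\to v$ uniformly in $B_{2/3}$. By Corollary \ref{transfer}, Lemma \ref{decay} applies to $v_j$ for large $j$. Fix $t\ge1$. By Fatou's lemma, every $x\in B_{1/2}$ outside a set of measure at most $Ct^{-2\epsilon}$ lies in $G_t(v_j)$ for infinitely many $j$. The corresponding paraboloids have bounded slopes at $x$, because $|v_j|\le1$. So a subsequence of them converges to a paraboloid of opening $-t$ that touches $v$ from below at $x$ in $B_{2/3}$. The same argument applies to $-u$. By Proposition \ref{squeeze}, $v$ is twice differentiable with $|D^2v|\le t$ on all of $B_{1/2}$ except a set of measure at most $Ct^{-2\epsilon}$. As $t$ is arbitrary, this proves the first two assertions.

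For the third, apply \eqref{id} to $u*\rho_r$:
$$\sigma D^\sigma(u*\rho_r)=\sigma D^2(v*\rho_r)+\Delta(v*\rho_r)I+(Eu)*\rho_r.$$
The function $Eu=2e*u-2u\int e$ is continuous in $B_1$. Wherever $v$ is twice differentiable, $D^2(v*\rho_r)\to D^2v$ as $r\to0$, since the Taylor remainder is $o(r^2)$ on a ball of radius $r$ and $\|D^2\rho_r\|_{L^1}=O(r^{-2})$. Thus the limit \eqref{ext} exists almost everywhere in $B_{1/2}$ and satisfies \eqref{id}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{yu}]
Each set of hypotheses implies \eqref{ineq}, with $f=K$ in the last case. Since $|B_1|^{1/n}\le2$, we have $\|f\|_{L^n(B_1)}\le2\|f\|_{L^\infty(B_1)}^{(2-\sigma)/2}\|f\|_{L^n(B_1)}^{\sigma/2}$. Now apply \eqref{est}.
\end{proof}

\begin{rem}\label{sharp}
No estimate of this kind is uniform as $\sigma\to0$. Let $n\ge2$ and $\lambda<\Lambda$, and take $u(z)=(z_1^2-z_2^2)/|z|^2$ for $|z|>2$, with $u=0$ elsewhere. For $x\in B_1$,
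$$D^\sigma u(x)=2\int_{|z|>2}u(z)k(z-x)\,dz=2\int_{|z|>2}u(z)k(z)\,dz+O(1).$$
Hence, as $\sigma\to0$, $\sigma D^\sigma u$ converges uniformly in $B_1$ to a positive multiple of $\operatorname{diag}(1,-1,0,\dots,0)$. For small $\sigma$ we thus have $M^-_\sigma u\le0\le M^+_\sigma u$ in $B_1$, while $|D^\sigma u|$ is of order $\sigma^{-1}\|u\|_\infty$ there.
\end{rem}

\end{document}
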